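\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vo}{\mathrm{dvol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lm}{\lambda^+_{min}}
\newcommand{\li}{\overline{\lambda^+_{min}}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\title{The spinorial Yamabe equation on arbitrary open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Euler-Lagrange equation of the spinorial Yamabe invariant on every open connected spin manifold on which this invariant is positive and smaller than its value at infinity. Completeness, bounded geometry and $L^q$-lower bounds for the Dirac operator, which were assumed in a theorem of Gro\ss e, are not needed. We also show that the conformal Hijazi inequality fails on some complete manifolds of bounded geometry in each dimension $n\geq 3$. This settles a question left open by Ammann and Gro\ss e.
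\end{abstract}

\section{Introduction}

Consider a Riemannian manifold $(M,g)$ of dimension $n\geq 2$ with a fixed spin structure, spinor bundle $S$ and Dirac operator $D$. We call $M$ open if it is noncompact and has no boundary. Throughout,
\[ q=\frac{2n}{n+1},\qquad p=\frac{2n}{n-1},\qquad (\phi,\chi)=\Re\int_M\langle\phi,\chi\rangle\,\vo_g, \]
and $\Cc=\Cc(M,S)$. The spinorial counterparts of the Yamabe invariant and of the Yamabe invariant at infinity are the following conformal invariants, see \cite{Am09,Gr06}.

\begin{defi}\label{def}
\[ \lm(M)=\inf\left\{\frac{\|D\phi\|_q^2}{(D\phi,\phi)}\ \Big|\ \phi\in\Cc,\ (D\phi,\phi)>0\right\}. \]
For open $M$ we set $\li(M)=\sup\{\lm(M\setminus K)\mid K\subset M\text{ compact}\}$.
\end{defi}

In dual form, the Euler-Lagrange equation of this problem reads
\begin{equation}\label{EL}
D\psi=\lm(M)\,|\psi|^{p-2}\psi,\qquad \|\psi\|_p=1.
\end{equation}
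Ammann \cite{Am09} solved it on closed manifolds with $\lm(M)<\lm(S^n)$; for this strict inequality see \cite{SX} and the references there. For open manifolds the basic result is due to Gro\ss e \cite[Thm.~2]{Gr10}. Besides $\lm(M)<\li(M)$, it assumes bounded geometry and, for all $s$ in an interval $[q,q+\epsilon]$, an \emph{$L^s$-lower bound}, that is, an estimate $\|\phi\|_s\leq c_s\|D\phi\|_s$ on $H_1^s\cap\mathrm{im}_{L^s}D$. Ammann and Gro\ss e \cite{AG} later treated products of hyperbolic spaces and spheres, which again have bounded geometry. The bibliography of \cite{Gr11} also lists a manuscript on complete manifolds of finite volume. We have not seen it and claim no priority for that case.

Our main result needs only the two conformal invariants.

\begin{thm}\label{main1}
Let $M$ be an open connected Riemannian spin manifold of dimension $n\geq2$, not necessarily complete, with
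\[ 0<\lm(M)<\li(M). \]
Then \eqref{EL} has a solution $\psi\in L^p$. It is locally of class $C^{1,\alpha}$ for all $\alpha\in(0,1)$ and smooth where it does not vanish.
\end{thm}

In particular, the question in \cite{Gr10} whether an $L^q$-lower bound persists for nearby exponents no longer matters for existence. Example~\ref{ex} describes two classes of manifolds to which the theorem applies.

Our proof does not always obtain $\psi$ from a minimizing sequence. It does so under an estimate at the single exponent $q$, which also makes positivity automatic.

\begin{thm}\label{main2}
Let $M$ be an open, connected and complete Riemannian spin manifold with $\lm(M)<\li(M)$. Assume that for some $c>0$
\begin{equation}\label{closed}
\inf\{\|\phi-h\|_q\mid h\in L^q,\ Dh=0\}\leq c\,\|D\phi\|_q\qquad\text{for all }\phi\in\Cc .
\end{equation}
Then $\lm(M)>0$, and there are a solution $\psi$ of \eqref{EL} and a minimizing sequence $\phi_k$ with $D\phi_k\to|\psi|^{p-2}\psi$ in $L^q$. If $M$ has bounded geometry, the infimum $\lm(M)$ is attained in $H_1^q$. If in addition all harmonic spinors in $L^p$ belong to $L^q$, then $\psi\in H_1^q$.
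\end{thm}

{\bf Question.} Can the solution in Theorem~\ref{main1} always be obtained from a minimizing sequence? And does the theorem remain true for $\lm(M)=0$? We do not decide either point.\\

In \cite{Gr10} existence is used to derive the conformal Hijazi inequality
\begin{equation}\label{Hij}
\lm(M)^2\geq\frac{n}{4(n-1)}\,Q(M),
\end{equation}
where $Q$ is the Yamabe invariant. Whether \eqref{Hij} holds on all complete spin manifolds was left open in \cite{AG}. The answer is negative, even under the assumptions of Theorem~\ref{main2}.

\begin{thm}\label{counter}
For all $n\geq3$ and $\epsilon>0$ there is an open connected spin manifold $M^n$ of bounded geometry such that\\
\textbf{i)} $0<\lm(M)<\epsilon$, $\ \li(M)=\lm(S^n)$ and $Q(M)>Q(S^n)-\epsilon$,\\
\textbf{ii)} $\|\phi\|_s\leq c_s\|D\phi\|_s$ for all $s\in[q,2)$ and all $\phi\in H_1^s$,\\
\textbf{iii)} no solution of \eqref{EL} belongs to $L^q$.
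\end{thm}

\begin{rem}
The proofs in \cite{Gr10} combine the lower bounds with a decomposition of test spinors along $\ker_{L^q}D$ and $\mathrm{im}_{L^q}D$, see \cite[Rem.~9.i]{Gr10}. Together these give \eqref{closed}, so that setting is covered by Theorems~\ref{main1} and~\ref{main2}. The decomposition is a genuine extra assumption. For small $\epsilon$ the manifolds of Theorem~\ref{counter} satisfy the hypotheses of \cite[Thms.~2 and~5]{Gr10} as they are worded in the arXiv version, but neither the assertion $\psi\in H_1^q$ nor \eqref{Hij} holds on them. This is why we assert $\psi\in H_1^q$ only under the last assumption of Theorem~\ref{main2}.
\end{rem}

Section~\ref{pre} contains the facts on $\lm$ that we need. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{pr}, and Theorem~\ref{counter} in Section~\ref{cohij}. Two lemmas from local elliptic theory are deferred to the Appendix.

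\section{Preliminaries on $\lm$}\label{pre}

We use the following known facts.

\begin{thm}[\cite{Am03,AGHM,Gr06}]\label{known}
For nonempty open sets $\Omega_1\subset\Omega_2\subset M$ one has $\lm(\Omega_2)\leq\lm(\Omega_1)\leq\lm(S^n)=\lm(\R^n)$. If $M$ is closed, then $\lm(M)>0$.
\end{thm}

Hence $\lm(M)\leq\li(M)\leq\lm(S^n)$ for open $M$. The next lemma is a spinorial version of Aubin's almost sharp Sobolev inequality \cite{Au}.

\begin{lem}\label{loc}
Let $M$ be open and $0<\Lambda<\li(M)$, or let $M$ be closed and $0<\Lambda<\lm(S^n)$. Then there are a compact set $K\subset M$ and $C>0$ with
\[ \Lambda\,(D\chi,\chi)\leq\big(\|D\chi\|_q+C\|\chi\|_{L^q(K)}\big)^2\qquad\text{for all }\chi\in\Cc. \]
\end{lem}

\begin{proof}
Let $\chi$ be supported in the ball $U$ of small radius $r$ around a given point. In the trivialization of \cite{AGHM} over normal coordinates, the volume element is Euclidean up to a factor $1+O(r)$, and $|D\chi-D^0\chi|\leq C(r|\nabla^0\chi|+|\chi|)$, where $D^0$ and $\nabla^0$ are the Euclidean operators. The Calder\'on-Zygmund, Sobolev and H\"older inequalities give
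\[ \|\nabla^0\chi\|_q+\|\chi\|_p+r^{-1}\|\chi\|_q\leq C\|D^0\chi\|_q. \]
Thus $\|D\chi-D^0\chi\|_q\leq Cr\|D^0\chi\|_q$ and $(D\chi,\chi)\leq(\lm(\R^n)^{-1}+Cr)\|D\chi\|_q^2$. It follows that $\lm(U)>\Lambda$ for small $r$.

We can therefore cover $M$ by open sets $U_0,\dots,U_m$ with $\lm(U_i)>\Lambda$, where $U_1,\dots,U_m$ are relatively compact balls and $U_0$ is the complement of a compact set. In the closed case $U_0$ is omitted. Choose smooth real functions $\eta_i$ supported in $U_i$ with $\sum\eta_i^2=1$. All $\d\eta_i$ vanish outside a compact set $K$. Since $\Re\langle\d\eta_i\cdot\chi,\chi\rangle=0$,
\begin{align*}
\Lambda(D\chi,\chi)&=\Lambda\sum_i(D(\eta_i\chi),\eta_i\chi)\leq\sum_i\|D(\eta_i\chi)\|_q^2\\
&\leq\Big(\big(\textstyle\sum_i\|\eta_iD\chi\|_q^2\big)^{1/2}+C\|\chi\|_{L^q(K)}\Big)^2.
\end{align*}
As $q/2<1$, the reverse Minkowski inequality for the functions $\eta_i^2|D\chi|^2\in L^{q/2}$ yields $\sum_i\|\eta_iD\chi\|_q^2\leq\|D\chi\|_q^2$.
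\end{proof}

\section{The perturbed problem}\label{pr}

Until the end of the proof of Theorem~\ref{main1}, $M$ is open and connected and $\lambda:=\lm(M)>0$. All vector spaces are regarded as real.\\

{\bf Strategy.} Without a lower bound for $D$, a bound on $\|D\phi_k\|_q$ does not control $\phi_k$, not even locally. So a minimizing sequence cannot be cut off and compared with $\li$. We use the Hahn-Banach theorem to obtain an alternative. In the first case the minimizing sequence is close to locally bounded sequences. It then converges by a concentration-compactness argument in the spirit of Lions \cite{Li}, see Lemma~\ref{compact}. In the second case there are spinors $f_k\to0$ in $L^q$ whose pairing with $\phi_k$ stays positive. We add up many of them and perturb the functional by their sum, in a way that leaves the Euler-Lagrange equation unchanged. The perturbed functional has a local maximum, and this yields a solution, see Lemmas~\ref{barrier} and~\ref{spread}. Local extrema created by a linear term are familiar from inhomogeneous critical equations \cite{Ta}.\\

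For $\phi,\chi\in\Cc$ let $B(\phi,\chi)=\lambda(D\phi,\chi)$, $B(\phi)=B(\phi,\phi)$ and
\[ A(\phi)=\|D\phi\|_q^2-B(\phi)\geq0,\qquad \|\phi\|_E^2=3\|D\phi\|_q^2+A(\phi). \]
A \emph{minimizing sequence} is a sequence $\phi_k\in\Cc$ with $\|D\phi_k\|_q=1$ and $A(\phi_k)\to0$. The term $A$ is included in $\|\cdot\|_E$ because $\lambda>0$ bounds $B$ only from above.

\begin{lem}\label{space}
$\|\cdot\|_E$ is a norm on $\Cc$, and the completion $E$ is reflexive. The operator $D$ extends to a bounded injective map $E\to L^q$, and $B$ extends to a bounded symmetric form on $E$. We have $A\geq0$ on $E$, and $B(\phi,\chi)=\lambda(D\phi,\chi)$ for $\phi\in E$, $\chi\in\Cc$.
\end{lem}

\begin{proof}
By \cite{BCL}, $\|u+v\|_q^2+\|u-v\|_q^2\geq2\|u\|_q^2+2(q-1)\|v\|_q^2$ for functions $u,v\in L^q$. The same holds for spinors, because $L^q(M,S)$ embeds isometrically into a scalar $L^q$-space: $|v|^q$ is a fixed multiple of the mean of $|\Re\langle v,\theta\rangle|^q$ over all unit vectors $\theta$ of the fibre. Since $q-1\geq\frac13$ and $\|\phi\|_E^2=4\|D\phi\|_q^2-B(\phi)$, we get
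\[ \|\phi+\chi\|_E^2+\|\phi-\chi\|_E^2-2\|\phi\|_E^2\geq\tfrac83\|D\chi\|_q^2-2B(\chi)\geq\tfrac29\|\chi\|_E^2. \]
So $\|\cdot\|_E^2$ is convex and $2$-homogeneous, and $\|\cdot\|_E$ is a uniformly convex seminorm. It is a norm, since compactly supported harmonic spinors vanish by unique continuation. Hence $E$ is uniformly convex and thus reflexive. The extensions exist because $\|D\phi\|_q\leq\|\phi\|_E$ and $|B(\phi)|\leq\|\phi\|_E^2$, and the last two assertions follow by continuity. Finally, if $D\phi=0$, then $B(\phi,\cdot)$ vanishes on $\Cc$. Thus $B(\phi)=0$ and $\|\phi\|_E=0$.
\end{proof}

We never need to regard $\phi\in E$ as a spinor; only $D\phi$ is one. By Lemma~\ref{space}, a bounded sequence $\phi_k$ tends weakly to $0$ in $E$ if and only if $D\phi_k\wto0$ in $L^q$.

\begin{lem}\label{split}
Let $\phi_k\wto\phi$ in $E$. Along a subsequence, $\phi_k=\phi+\zeta_k+\chi_k$, where $\chi_k\in\Cc$, $\|\chi_k\|_p\to0$, $\zeta_k\wto0$ in $E$, $D\zeta_k\to0$ almost everywhere, and
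\begin{align}
B(\phi_k)&=B(\phi)+B(\zeta_k)+o(1),\label{sp1}\\
\|D\phi_k+f\|_q^q&\geq\|D\phi+f\|_q^q+\|D\zeta_k\|_q^q+o(1)\quad\text{for each }f\in L^q.\label{sp2}
\end{align}
\end{lem}

\begin{proof}
Lemma~\ref{decomp}, applied to $w_k=D(\phi_k-\phi)$, provides $\chi_k$. With $\zeta_k=\phi_k-\phi-\chi_k$ it gives \eqref{sp2}, and it shows that $D\zeta_k$ is bounded in $L^q$ and tends to $0$ almost everywhere, hence weakly. We have $B(\xi_k,\chi_k)=\lambda(D\xi_k,\chi_k)\to0$ whenever $D\xi_k$ is bounded in $L^q$. In particular $B(\chi_k)\to0$. So $\chi_k$ and $\zeta_k$ are bounded in $E$, and $\zeta_k\wto0$. Expanding $B(\phi+\zeta_k+\chi_k)$ gives \eqref{sp1}.
\end{proof}

\begin{defi}
A spinor $f\in L^q$ is \emph{admissible} if $\Cc\ni\chi\mapsto\lambda(f,\chi)$ extends to a bounded functional $\ell_f$ on $E$. For such $f$ and $\phi\in E$ let
\[ \Phi_f(\phi)=B(\phi)+2\ell_f(\phi)-\|D\phi+f\|_q^2 . \]
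\end{defi}

The admissible spinors form a vector space, and $\Phi_0=-A$. In the following lemmas we construct weak solutions of \eqref{EL}. Their regularity is the content of Lemma~\ref{reg}.

\begin{lem}\label{barrier}
Let $f$ be admissible.\\
\textbf{i)} If $\phi$ is a local maximum of $\Phi_f$ and $u=D\phi+f\neq0$, then $\psi=\|u\|_q^{1-q}|u|^{q-2}u$ solves \eqref{EL}.\\
\textbf{ii)} Equation \eqref{EL} has a solution if there are $R>0$ and $z\in E$ with $\|Dz+f\|_q\leq R$ and
\begin{equation}\label{bar}
\Phi_f(z)>\sup\{\Phi_f(\phi)\mid\phi\in E,\ \|D\phi+f\|_q=R\}.
\end{equation}
\end{lem}

\begin{proof}
For $\phi\in E$, $u=D\phi+f$ and $\chi\in\Cc$ we have
\begin{equation}\label{var}
\Phi_f(\phi+\chi)-\Phi_f(\phi)=2\lambda(u,\chi)+B(\chi)-\|u+D\chi\|_q^2+\|u\|_q^2 .
\end{equation}
i) The first variation vanishes, so $\lambda(u,\chi)=\|u\|_q(\psi,D\chi)$ for all $\chi\in\Cc$. Since $\|\psi\|_p=1$ and $|\psi|^{p-2}\psi=u/\|u\|_q$, this is \eqref{EL}.

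ii) The set $\{\|D\phi+f\|_q\leq R\}$ is closed and convex, and on it $\Phi_f(\phi)\leq C+C\|\phi\|_E-\|\phi\|_E^2$. Hence some maximizing sequence $\phi_k$ for $\Phi_f$ on this set converges weakly to an element $\phi$ of the set. Lemma~\ref{split} and the inequality $(a+b)^{2/q}\geq a^{2/q}+b^{2/q}$ give
\[ \Phi_f(\phi_k)\leq\Phi_f(\phi)-A(\zeta_k)+o(1)\leq\Phi_f(\phi)+o(1). \]
So $\phi$ is a maximizer, and $\|u\|_q<R$ by \eqref{bar}. Suppose that $u=0$. Then \eqref{var} reads $\Phi_f(\phi+\chi)=\Phi_f(\phi)-A(\chi)$. We can make $A(\chi)$ arbitrarily small while $\|D\chi\|_q=R$, and this contradicts \eqref{bar}. Thus i) applies.
\end{proof}

We now treat the first case of the alternative. This is the only place in the proof of Theorem~\ref{main1} where the invariant at infinity enters.

\begin{lem}\label{compact}
Let $\lambda<\li(M)$ and let $\phi_k$ be a minimizing sequence. Assume that for every $\delta>0$ there is a sequence $\chi_k\in\Cc$, bounded in $L^q_{loc}$, with $\limsup\|\phi_k-\chi_k\|_E\leq\delta$. Then there is a solution $\psi$ of \eqref{EL} such that a subsequence of $D\phi_k$ converges to $|\psi|^{p-2}\psi$ in $L^q$.
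\end{lem}

\begin{proof}
We may assume $\phi_k\wto\phi$ in $E$. Suppose first that $\phi=0$. Fix $\Lambda\in(\lambda,\li(M))$, take $K$ from Lemma~\ref{loc}, and let $\delta\in(0,1)$. By interior $L^q$-estimates and Rellich's theorem, a subsequence of $\chi_k$ converges in $L^q(K)$. We may assume that it also converges weakly in $E$, and the weak limit has norm at most $\delta$. By Mazur's lemma there are convex combinations $\bar\chi_k$ of the terms $\chi_j$, $j\geq k$, of this subsequence that converge strongly in $E$ to that limit. Then $\chi_k'=\chi_k-\bar\chi_k$ tends to $0$ in $L^q(K)$, and $\limsup\|\phi_k-\chi_k'\|_E\leq2\delta$. Lemma~\ref{loc} gives $\Lambda B(\chi_k')\leq\lambda\|D\chi_k'\|_q^2+o(1)$. Hence $\Lambda(1-C\delta)\leq\lambda(1+C\delta)$ with $C$ independent of $\delta$, which is false for small $\delta$.

Thus $t=\|D\phi\|_q^q\in(0,1]$. From Lemma~\ref{split} and $A\geq0$ we obtain
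\[ 1=\lim B(\phi_k)\leq B(\phi)+(1-t)^{2/q}\leq t^{2/q}+(1-t)^{2/q}. \]
As $2/q>1$, this forces $t=1=B(\phi)$. So $D\phi_k\to D\phi$ in $L^q$, and $\phi$ maximizes $\Phi_0=-A$. Lemma~\ref{barrier}.i completes the proof.
\end{proof}

The second case is the core of the argument.

\begin{lem}\label{spread}
Let $\phi_k$ be a minimizing sequence. Assume that there are admissible spinors $f_k$ and $c>0$ with
\[ \|f_k\|_q\to0,\qquad\sup_k\|\ell_{f_k}\|_{E^*}<\infty,\qquad\ell_{f_k}(\phi_k)\geq c. \]
Then \eqref{EL} has a solution.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$ such that $y-y^{2/q}\geq2\delta$ for all $y\in[\frac14,\frac12]$. After multiplying $c$ and all $f_k$ by one positive constant, we have $\|\ell_{f_k}\|_{E^*}\leq\delta/24$. Since $\Cc$ is dense in $E$, we have $\ell_{f_k}(z)\to0$ for each $z\in E$. Let $\mathcal C=\{\phi\in E\mid\|D\phi\|_q\leq1\}$, and for admissible $f$ put
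\[ G_f(\phi)=B(\phi)+2\ell_f(\phi)-(1+\delta)\|D\phi\|_q^q,\qquad\Gamma(f)=\sup_{\mathcal C}G_f\geq0 . \]
On $\mathcal C$ we have $\|D\phi\|_q^q\geq\|D\phi\|_q^2$, and therefore
\begin{equation}\label{coer}
G_f(\phi)\leq2\ell_f(\phi)-A(\phi)-\delta\|D\phi\|_q^2\leq2\|\ell_f\|_{E^*}\|\phi\|_E-\tfrac\delta3\|\phi\|_E^2 .
\end{equation}
So $\Gamma(f)$ is finite, and we may assume that $\Gamma(f_k)$ converges to some $\gamma\geq0$.

\emph{Step 1: Splitting.} Let $f$ be admissible, and choose $z_k\in\mathcal C$ with $G_{f+f_k}(z_k)=\Gamma(f+f_k)+o(1)$. By \eqref{coer} the sequence $z_k$ is bounded. So each subsequence has a further subsequence along which $z_k=z+\zeta_k+\chi_k$ as in Lemma~\ref{split}. By \eqref{sp2}, $z\in\mathcal C$ and $\limsup\|D\zeta_k\|_q\leq1$. We have $\ell_f(z_k)\to\ell_f(z)$, $\ell_{f_k}(z)\to0$ and $\ell_{f_k}(\chi_k)=\lambda(f_k,\chi_k)\to0$. With \eqref{sp1} and \eqref{sp2} this gives
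\begin{equation}\label{Gsplit}
G_{f+f_k}(z_k)\leq G_f(z)+G_{f_k}(\zeta_k)+o(1).
\end{equation}
Multiplying $\zeta_k$ by factors that tend to $1$ does not affect \eqref{Gsplit}, so we may assume $\zeta_k\in\mathcal C$. We conclude that
\begin{equation}\label{subadd}
\limsup_{k\to\infty}\Gamma(f+f_k)\leq\Gamma(f)+\gamma\qquad\text{for all admissible }f.
\end{equation}
Now take $f=0$. Since $G_0\leq0$ on $\mathcal C$, \eqref{Gsplit} shows that $G_{f_k}(\zeta_k)\to\gamma$. We pass to a subsequence once and for all and obtain $\zeta_k\in\mathcal C$ with
\[ G_{f_k}(\zeta_k)\to\gamma,\qquad\zeta_k\wto0,\qquad D\zeta_k\to0\text{ a.e.},\qquad\|D\zeta_k\|_q^q\to x . \]
By \eqref{coer} and $\gamma\geq0$ we have $\limsup\|\zeta_k\|_E\leq\frac14$. Hence $x\leq\frac14$.

\emph{Step 2: $x>0$.} Suppose that $x=0$. Then for every fixed $s\in\R$
\[ 0\leq A(\zeta_k+s\phi_k)=-B(\zeta_k)-2sB(\zeta_k,\phi_k)+o(1). \]
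As $B(\zeta_k)$ is bounded and $s$ is arbitrary, $B(\zeta_k,\phi_k)\to0$. For $s\in(0,1)$ and large $k$ we have $\zeta_k+s\phi_k\in\mathcal C$, and so
\[ \gamma\geq\limsup G_{f_k}(\zeta_k+s\phi_k)\geq\gamma+s^2+2cs-(1+\delta)s^q . \]
Since $q>1$, this is false for small $s$.

\emph{Step 3: Summation.} Let $\epsilon>0$. We claim that for every integer $m\geq0$ there are an admissible $f$ and $z\in E$ with
\begin{equation}\label{ind}
\|f\|_q<\epsilon,\quad\Gamma(f)<m\gamma+\epsilon,\quad G_f(z)>m\gamma-\epsilon,\quad\big|\|Dz\|_q^q-mx\big|<\epsilon .
\end{equation}
For $m=0$ take $f=0$ and $z=0$. Let $(f,z)$ satisfy \eqref{ind} for $m$. The Brezis-Lieb lemma \cite{BL} gives $\|D(z+\zeta_k)\|_q^q\to\|Dz\|_q^q+x$. The mixed terms $B(z,\zeta_k)$, $\ell_f(\zeta_k)$ and $\ell_{f_k}(z)$ tend to $0$, so $G_{f+f_k}(z+\zeta_k)\to G_f(z)+\gamma$. Together with \eqref{subadd}, this shows that $(f+f_k,z+\zeta_k)$ satisfies \eqref{ind} for $m+1$ if $k$ is large.

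\emph{Step 4: Verification of \eqref{bar}.} Since $0<x\leq\frac14$, we can fix $m$ with $y=mx\in[\frac14,\frac12]$. For small $\epsilon$ take $(f,z)$ as in \eqref{ind} and put $R=1-\epsilon$. Note that
\[ \Phi_f(\phi)=G_f(\phi)+(1+\delta)\|D\phi\|_q^q-\|D\phi+f\|_q^2 . \]
If $\|D\phi+f\|_q=R$, then $\phi\in\mathcal C$, and hence
\[ \Phi_f(\phi)\leq m\gamma+\epsilon+1+\delta-(1-\epsilon)^2\leq m\gamma+\delta+3\epsilon . \]
On the other hand, $\|Dz+f\|_q\leq(y+\epsilon)^{1/q}+\epsilon<R$ and
\[ \Phi_f(z)\geq m\gamma+y-2\epsilon-\big((y+\epsilon)^{1/q}+\epsilon\big)^2 . \]
As $\epsilon\to0$, the right hand side tends to $m\gamma+y-y^{2/q}\geq m\gamma+2\delta$. So \eqref{bar} holds for small $\epsilon$, and Lemma~\ref{barrier}.ii gives a solution.
\end{proof}

It remains to see that one of the two cases always occurs.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\phi_k$ be a minimizing sequence. For $\epsilon>0$ define a seminorm on $\Cc$ by
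\[ \nu_\epsilon(\phi)=\inf\{\|\phi-\chi\|_E+\epsilon\|\chi\|_p\mid\chi\in\Cc\}\leq\min\{\|\phi\|_E,\epsilon\|\phi\|_p\}, \]
and let $\nu=\inf_{\epsilon>0}\limsup_k\nu_\epsilon(\phi_k)$.

Let $\nu=0$. Given $\delta>0$, there is $\epsilon>0$ with $\nu_\epsilon(\phi_k)<\delta$ for all large $k$. For these $k$ we find $\chi_k\in\Cc$ with $\|\phi_k-\chi_k\|_E<\delta$ and $\|\chi_k\|_p<\delta/\epsilon$. Thus Lemma~\ref{compact} applies.

Let $\nu>0$. After passing to a subsequence we have $\nu_{1/k}(\phi_k)\geq\nu/2$. The Hahn-Banach theorem gives linear functionals $\ell_k$ on $\Cc$ with $|\ell_k|\leq\nu_{1/k}$ and $\ell_k(\phi_k)\geq\nu/2$. Since $|\ell_k(\chi)|\leq\|\chi\|_p/k$, we can write $\ell_k=\lambda(f_k,\cdot)$ with $\lambda\|f_k\|_q\leq1/k$. Since $|\ell_k(\chi)|\leq\|\chi\|_E$, the spinor $f_k$ is admissible and $\|\ell_{f_k}\|_{E^*}\leq1$. Thus Lemma~\ref{spread} applies.

In both cases we obtain a weak solution, and Lemma~\ref{reg} gives its regularity.
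\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\phi\in\Cc$ with $(D\phi,\phi)>0$. Choose a harmonic $h\in L^q$ with $\|\phi-h\|_q\leq2c\|D\phi\|_q$. By completeness there are smooth compactly supported functions $\eta_j:M\to[0,1]$, equal to $1$ near the support of $\phi$, with $|\d\eta_j|\leq1/j$. The spinors $\phi^j=\eta_j(\phi-h)=\phi-\eta_jh\in\Cc$ satisfy
\[ D\phi^j=D\phi-\d\eta_j\cdot h\to D\phi\ \text{ in }L^q,\qquad(D\phi^j,\phi^j)=(D\phi,\phi). \]
So the infimum in Definition~\ref{def} is unchanged if we require $\|\phi\|_q\leq3c\|D\phi\|_q$. Since $\li(M)>0$, Lemma~\ref{loc} now gives $\lambda=\lm(M)\geq\Lambda(1+3cC)^{-2}>0$. Moreover, there is a minimizing sequence $\phi_k$ that is bounded in $L^q$. Lemma~\ref{compact} with $\chi_k=\phi_k$ proves the first claim.

On a manifold of bounded geometry, $H_1^q=\{\phi\in L^q\mid D\phi\in L^q\}$ with equivalent norms, and $H_1^q\hookrightarrow L^p$; see \cite[Sect.~2]{AG}. Thus a subsequence of $\phi_k$ converges weakly in $H_1^q$ and in $L^p$ to some $\phi$. It satisfies $D\phi=|\psi|^{p-2}\psi$ and $(D\phi,\phi)=\lim(D\phi_k,\phi_k)=1/\lambda$, so it attains the infimum. Finally, $\psi-\lambda\phi\in L^p$ is harmonic. If it lies in $L^q$, then $\psi$ and $D\psi$ lie in $L^q$, and $\psi\in H_1^q$.
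\end{proof}

\begin{ex}\label{ex}\hfill\\
\textbf{i)} Let $N$ be a closed connected spin manifold and $M\subsetneq N$ a nonempty connected open subset, with no condition on its boundary. Then $\lm(M)\geq\lm(N)>0$. Let $K\subset M$ be compact and $v=\vol(M\setminus K)$. For $\chi\in\Cc(M\setminus K,S)$ the H\"older inequality and elliptic estimates on $N$ give
\[ \|\chi\|_q\leq v^{1/n}\|\chi\|_p\leq Cv^{1/n}(\|D\chi\|_q+\|\chi\|_q). \]
As $v$ can be made arbitrarily small, Lemma~\ref{loc} for $N$ shows that $\li(M)=\lm(S^n)$. So \eqref{EL} is solvable whenever $\lm(M)<\lm(S^n)$, for every metric in the conformal class of $M$.\\
\textbf{ii)} Let $M$ be open, connected and of bounded geometry, $n\geq3$. Assume that the $L^2$-spectrum of $D$ misses an interval $(0,\epsilon)$. This holds, for instance, if the scalar curvature is uniformly positive outside a compact set. Interpolating the embedding $H_1^2\hookrightarrow L^{2n/(n-2)}$ with $L^2$ shows that $(1+D^2)^{-1/4}$ maps $L^2$ to $L^p$, and by duality $L^q$ to $L^2$. On the spectrum we have $t\leq Ct^2(1+t^2)^{-1/2}$, so
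\[ (D\phi,\phi)\leq C\|(1+D^2)^{-1/4}D\phi\|_2^2\leq C'\|D\phi\|_q^2 . \]
Thus $\lm(M)>0$, and \eqref{EL} is solvable if $\lm(M)<\li(M)$. No information on the $L^q$-spectrum is required.
\end{ex}

\section{Failure of the conformal Hijazi inequality}\label{cohij}

Let $n\geq3$ and $a=4\frac{n-1}{n-2}$. The Yamabe invariant of the conformal class of $g$ is
\[ Q(M)=\inf\Big\{\int_M\big(a|\d v|^2+\mathrm{scal}\,v^2\big)\vo_g\ \Big|\ v\in\Cc(M,\R),\ \|v\|_{\frac{2n}{n-2}}=1\Big\}. \]
On closed manifolds \eqref{Hij} follows from Hijazi's eigenvalue estimate \cite{Hi}. Gro\ss e \cite{Gr08} proved it for manifolds with $\lm>0$ that are conformal to a complete manifold of finite volume. Modified versions, in which $\lm$ is replaced by an infimum over solutions, are proved in \cite{AG}.

Our counterexample rests on the inequality $q<2$. Cutting off a spinor near a ball of small radius $r$ costs about $r^{n-q}$, whereas for a function in the Yamabe functional the cost is the much larger $r^{n-2}$. We remove many small balls, as in the crushed ice problem of Rauch and Taylor \cite{RT}, and choose their size between the two resulting thresholds.

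\begin{proof}[Proof of Theorem~\ref{counter}]
Let $L\in\N$, and let $N=\R^n/(\Z^{n-1}\times L\Z)$ with the flat metric $g_0$. We take the spin structure for which spinors are periodic in $x_1,\dots,x_{n-1}$ and antiperiodic in $x_n$. Its Dirac operator $D_0$ is invertible. It has an eigenspinor $\xi=e^{\mathrm i\pi x_n/L}\xi_0$ of constant length with eigenvalue $\pi/L$, and
\[ \frac{\|D_0\xi\|_q^2}{(D_0\xi,\xi)}=\pi L^{\frac1n-1}. \]
Fix $L$ such that this number is less than $\epsilon$, and fix $\beta$ with $\frac n{n-q}<\beta<\frac n{n-2}$. For large $j\in\N$ put $d=1/j$ and $r=d^\beta$. Let $M\subset N$ be the complement of the $Ld^{-n}$ closed balls of radius $r$ with centres in $d\Z^n$. It is open and connected.

Choose a smooth function $\rho>0$ on $M$ that equals $(|x-x_i|^2-r^2)/(2r)$ near the ball with centre $x_i$, and set $g=\rho^{-2}g_0$. Each of the finitely many ends of $(M,g)$ is isometric to the exterior of a ball in hyperbolic space. So $(M,g)$ is complete and has bounded geometry.

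i) By conformal invariance we may compute with $g_0$. Example~\ref{ex}.i gives $\lm(M)>0$ and $\li(M)=\lm(S^n)$. Let $\eta:N\to[0,1]$ be smooth, equal to $0$ within distance $2r$ of the centres and to $1$ beyond distance $3r$, with $|\d\eta|\leq2/r$. As $j\to\infty$,
\[ \|\d\eta\|_q^q\leq Cd^{-n}r^{n-q}\to0,\qquad\vol\{\eta\neq1\}\leq Cd^{-n}r^n\to0 . \]
Hence $\eta\xi\to\xi$ in $L^p$ and $D_0(\eta\xi)\to D_0\xi$ in $L^q$. It follows that $\lm(M)<\epsilon$ for large $j$.

Let $v\in\Cc(M,\R)$. Tile $N$ by cubes of side $d$ around the centres. In polar coordinates on such a cube, the Cauchy-Schwarz inequality gives for $t\geq r$
\[ v(t\theta)^2\leq\frac{r^{2-n}}{n-2}\int_r^t|\d v(\tau\theta)|^2\tau^{n-1}\,\d\tau . \]
Integrating over the cube and summing over all cubes, we get $\|v\|_2^2\leq C(n)\,d^nr^{2-n}\|\d v\|_2^2$. Here $d^nr^{2-n}\to0$ by the choice of $\beta$. By Aubin's inequality \cite{Au} on $N$, there is a constant $C_\epsilon$, independent of $j$, with
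\[ \big(Q(S^n)-\tfrac\epsilon2\big)\|v\|_{\frac{2n}{n-2}}^2\leq a\|\d v\|_2^2+C_\epsilon\|v\|_2^2\leq(1+o(1))\,a\|\d v\|_2^2 . \]
Since $g_0$ is flat, $Q(M)>Q(S^n)-\epsilon$ for large $j$. We fix $j$ so large that both estimates hold.

ii) By density we may assume $\phi\in\Cc$. Write $\phi=\rho^{\frac{n-1}2}\chi$, so that $D_g\phi=\rho^{\frac{n+1}2}D_0\chi$. With $b=\frac{s(n+1)}2-n$, the claim becomes
\[ \int_M\rho^{b-s}|\chi|^s\,\vo_{g_0}\leq C\int_M\rho^b|D_0\chi|^s\,\vo_{g_0}. \]
For $s\in[q,2)$ we have $0\leq b<s-1$, and on $M$ the function $\rho$ is comparable to $\mathrm{dist}_{g_0}(\cdot,\partial M)$. The weighted Hardy inequality for compactly supported functions, valid for $b<s-1$ \cite{Ku}, bounds the left hand side by $C\int_M\rho^b|\nabla\chi|^s\,\vo_{g_0}$. For $-1<b<s-1$ the function $\mathrm{dist}_{g_0}(\cdot,\partial M)^b$ is a Muckenhoupt $A_s$-weight on $N$. Pseudodifferential operators of order zero are bounded on $L^s$ with such weights \cite{Mi}. Applying this to $\nabla D_0^{-1}$ proves the claim.

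iii) Suppose that $\psi\in L^q(g)$ solves \eqref{EL}, and write $\psi=\rho^{\frac{n-1}2}\chi$. Then $\chi$ solves \eqref{EL} on $(M,g_0)$, and $\int_M\rho^{-q}|\chi|^q\,\vo_{g_0}=\|\psi\|_{L^q(g)}^q<\infty$. Take compactly supported cut-off functions $\eta_t$ on $M$ with $\eta_t=1$ on $\{\rho\geq t\}$ and $|\d\eta_t|_{g_0}\leq C/\rho$. Then $\d\eta_t\cdot\chi\to0$ in $L^q(g_0)$ as $t\to0$. So the extension of $\chi$ by zero is a weak solution of $D_0\chi=\lm(M)|\chi|^{p-2}\chi$ on all of $N$. By Lemma~\ref{reg} it is of class $C^{1,\alpha}$. The right hand side then has H\"older continuous first derivatives, so $\chi\in C^2$ and $|\nabla^*\nabla\chi|=|D_0^2\chi|\leq C|\nabla\chi|$. As $\chi$ vanishes on the removed balls, Aronszajn's unique continuation theorem gives $\chi=0$. This contradicts $\|\chi\|_p=1$.
\end{proof}

\appendix
\section{Local elliptic theory}

Let $M$ be any Riemannian spin manifold without boundary. We fix a properly supported parametrix $P$ of $D$. Thus $DP=1-T$ and $PD=1-T'$, where $T$ and $T'$ are properly supported smoothing operators. For $1<s<\infty$, $P$ maps $L^s$-spinors supported in a fixed compact set boundedly to $H_1^s$-spinors supported in a fixed compact set.

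The first lemma combines the subsequence splitting that goes back to Kadec and Pe\l czy\'nski \cite{KP} with the parametrix.

\begin{lem}\label{decomp}
Let $w_k\wto0$ in $L^q$. Along a subsequence there are $\chi_k\in\Cc$ with $\|\chi_k\|_p\to0$ such that $w_k'=w_k-D\chi_k$ is bounded in $L^q$, tends to $0$ almost everywhere, and satisfies
\[ \|u+w_k\|_q^q\geq\|u\|_q^q+\|w_k'\|_q^q+o(1)\qquad\text{for each }u\in L^q . \]
\end{lem}

\begin{proof}
Let $K_j$ be an exhaustion of $M$ by compact sets. Put $\Omega_{k,j}=\{x\in K_j\mid|w_k(x)|\leq j\}$ and $a_{k,j}=1_{\Omega_{k,j}}w_k$. Along a diagonal subsequence we have, for each $j$,
\[ \|a_{k,j}\|_q^q\to m_j,\qquad a_{k,j}\wto a^j\ \text{ in }L^q . \]
The numbers $m_j$ increase to some $m<\infty$. Choose $j(k)\to\infty$ so slowly that $a_k=a_{k,j(k)}$ satisfies $\|a_k\|_q^q\to m$. Let $\Omega_k=\Omega_{k,j(k)}$ and $b_k=w_k-a_k$. By Chebyshev's inequality, $\vol(K\setminus\Omega_k)\to0$ for every compact $K$. Hence $b_k\to0$ in $L^1_{loc}$, and both $b_k$ and $a_k$ tend weakly to $0$ in $L^q$. For $u\in L^q$ we have $\|u\|_{L^q(M\setminus\Omega_k)}\to0$, and so
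\begin{equation}\label{ab}
\|u+w_k\|_q^q=\|u+a_k\|_q^q+\|b_k\|_q^q+o(1)\geq\|u\|_q^q+\|b_k\|_q^q+o(1).
\end{equation}

We claim that $d_k=\inf\{\|\chi\|_p+\|D\chi-a_k\|_q\mid\chi\in\Cc\}$ tends to $0$. Fix $j$ and let $\epsilon_j=(m-m_j)^{1/q}$. Since $\Omega_{k,j}\subset\Omega_k$ for large $k$, we have $\|a_k-a_{k,j}\|_q\to\epsilon_j$, and therefore $\|a^j\|_q\leq\epsilon_j$. The spinors $c_k=a_{k,j}-a^j$ are supported in $K_j$ and bounded by $2j$, and they tend weakly to $0$ in $L^p$. By Rellich's theorem, $Pc_k\to0$ in $L^p$ and $Tc_k\to0$ in $L^q$. Moreover,
\[ DPc_k-a_k=(a_{k,j}-a_k)-a^j-Tc_k . \]
Smoothing $Pc_k$, we obtain $\limsup d_k\leq2\epsilon_j$. As $j$ was arbitrary, the claim follows.

So there are $\chi_k\in\Cc$ with $\|\chi_k\|_p\to0$ and $\|w_k'-b_k\|_q\to0$. Then $w_k'\to0$ in $L^1_{loc}$, hence almost everywhere along a subsequence, and \eqref{ab} gives the inequality.
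\end{proof}

The second lemma is known, compare \cite{Am09,Is}. We include the short argument.

\begin{lem}\label{reg}
Let $\lambda\in\R$, and let $\psi\in L^p_{loc}$ be a weak solution of $D\psi=\lambda|\psi|^{p-2}\psi$. Then $\psi\in C^{1,\alpha}_{loc}$ for all $\alpha\in(0,1)$, and $\psi$ is smooth where it does not vanish.
\end{lem}

\begin{proof}
Put $V=\lambda|\psi|^{p-2}\in L^n_{loc}$. For a cut-off function $\eta$ supported in a small ball $U$,
\[ \eta\psi-P(V\eta\psi)=P(\d\eta\cdot\psi)+T'(\eta\psi). \]
The right hand side lies in $H_1^p$, hence in $L^s$ for some finite $s=s(n)>p$. By the H\"older and Sobolev inequalities, $\xi\mapsto P(V\xi)|_U$ has norm at most $C\|V\|_{L^n(U)}$ on both $L^p(U)$ and $L^s(U)$. This is less than $1$ for small $U$, and the Neumann series shows that $\eta\psi\in L^s$.

If $\psi\in L^s_{loc}$ with $s>p$, the equation gives $\psi\in H_{1,loc}^{s/(p-1)}$. As long as $s/(p-1)<n$, this yields $\psi\in L^{s'}_{loc}$ with $\frac1p-\frac1{s'}=(p-1)(\frac1p-\frac1s)$. Since $p-1>1$, finitely many steps give $\psi\in H_{1,loc}^t$ for all $t<\infty$. Schauder estimates finish the proof.
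\end{proof}

\begin{thebibliography}{99}
\bibitem{Am03} B.~Ammann, A spin-conformal lower bound of the first positive Dirac eigenvalue, \emph{Differential Geom. Appl.} 18 (2003), 21--32.
\bibitem{Am09} B.~Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions, \emph{Comm. Anal. Geom.} 17 (2009), 429--479.
\bibitem{AGHM} B.~Ammann, J.-F.~Grosjean, E.~Humbert and B.~Morel, A spinorial analogue of Aubin's inequality, \emph{Math. Z.} 260 (2008), 127--151.
\bibitem{AG} B.~Ammann and N.~Gro\ss e, Relations between threshold constants for Yamabe type bordism invariants, arXiv:1502.05232.
\bibitem{Au} T.~Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.
\bibitem{BCL} K.~Ball, E.~A.~Carlen and E.~H.~Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, \emph{Invent. Math.} 115 (1994), 463--482.
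\bibitem{BL} H.~Brezis and E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.
\bibitem{Gr06} N.~Gro\ss e, On a conformal invariant of the Dirac operator on noncompact manifolds, \emph{Ann. Global Anal. Geom.} 30 (2006), 407--416.
\bibitem{Gr08} N.~Gro\ss e, The Hijazi inequality on conformally parabolic manifolds, arXiv:0804.3878.
\bibitem{Gr10} N.~Gro\ss e, Solutions of the equation of a spinorial Yamabe-type problem on manifolds of bounded geometry, arXiv:1004.3387.
\bibitem{Gr11} N.~Gro\ss e, The Yamabe equation on complete manifolds with finite volume, arXiv:1111.2471.
\bibitem{Hi} O.~Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors, \emph{Comm. Math. Phys.} 104 (1986), 151--162.
\bibitem{Is} T.~Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds, \emph{J. Funct. Anal.} 260 (2011), 253--307.
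\bibitem{KP} M.~I.~Kadec and A.~Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, \emph{Studia Math.} 21 (1962), 161--176.
\bibitem{Ku} A.~Kufner, \emph{Weighted Sobolev Spaces}, Wiley, 1985.
\bibitem{Li} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The limit case, I, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.
\bibitem{Mi} N.~Miller, Weighted Sobolev spaces and pseudodifferential operators with smooth symbols, \emph{Trans. Amer. Math. Soc.} 269 (1982), 91--109.
\bibitem{RT} J.~Rauch and M.~Taylor, Potential and scattering theory on wildly perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.
\bibitem{SX} Y.~Sire and T.~Xu, On the B\"ar-Hijazi-Lott invariant for the Dirac operator and a spinorial proof of the Yamabe problem, arXiv:2112.03640.
\bibitem{Ta} G.~Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 281--304.
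\end{thebibliography}

\end{document}
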